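\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\jc}{\mathcal{J}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pt}{\mathbb{P}^3}
\newcommand{\Pq}{\mathbb{P}^4}
\newcommand{\Pn}{\mathbb{P}^n}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{On singular subcanonical divisors of a projective hypersurface.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

Let $\Sigma\subset\Pn$ be an integral hypersurface of degree $s$, over an algebraically closed field of any characteristic. A \emph{subcanonical divisor} of $\Sigma$ will be a non empty subscheme $X\subset\Sigma$ which is a local complete intersection (l.c.i.) of codimension two in $\Pn$, with $\omega_X\simeq\oc_X(e)$. It may be reducible or non reduced. The obvious examples are the \emph{hypersurface sections} of $\Sigma$, and we ask how large the degree $d(X)$ of any other one can be. Among complete intersections of $\Pn$ the maximum is $(s-1)^2$. Hartshorne's conjecture \cite{H} predicts that, for $n\geq7$, a smooth $X$ is always a complete intersection.

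For $X$ smooth and $n\geq5$, Ellia and Franco \cite{EF} proved, in characteristic zero, that $X$ is a complete intersection unless
$$d(X)\leq\frac{s(s-1)[(s-1)^2-n+1]}{n-1}+1.$$
The best bound we know of is due to Ellia, Franco and Gruson \cite[\S3]{EFG}. It holds in any characteristic, again for $X$ smooth and $n\geq5$, and reads
$$d(X)\leq s\Big[1+(n-1)^{-\frac1{n-4}}(s-1)^{\frac{n-2}{n-4}}\Big].$$
Smooth surfaces of $\Pq$ with $s\leq4$ are treated in \cite{EFG4}. For singular $X$, the criteria known to us need either $n$ large with respect to the other invariants \cite{R}, or assumptions on the cohomology of $\ic_X$ \cite{KS}.

Here we show that on a normal hypersurface the smoothness of $X$ is not needed at all, and that the bound becomes quadratic in $s$ when the singularities are under control. For $\Sigma$ normal, let $\epsilon(\Sigma)$ be the largest multiplicity of the jacobian ideal in a local ring $\oc_{\Sigma,\Gamma}$, where $\Gamma$ runs through the $(n-3)$-dimensional components of $\Sing(\Sigma)$. We set $\epsilon(\Sigma)=0$ if there is no such component. For instance $\epsilon(\Sigma)\leq2$ if the general surface section of $\Sigma$ is nodal.

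\begin{theorem}\label{mainthm}
Let $\Sigma\subset\Pn$, $n\geq4$, be a normal hypersurface of degree $s$. Let $X\subset\Sigma$ be a subcanonical divisor, with arbitrary singularities, which is not a hypersurface section.
\begin{enumerate}
\item We have $d(X)\leq(s+1)(s-1)^4$.
\item If $\dim(\Sing(X)\cap\Sing(\Sigma))\leq n-4$ (e.g.\ if $X$ is smooth or normal), then
$$d(X)\leq(s-1)^2+\epsilon(\Sigma)(s-1)(s-2).$$
\item If $\dim\Sing(\Sigma)\leq n-4$, then $d(X)\leq(s-1)^2$. This is sharp for all $n\geq4$ and $s\geq2$.
\end{enumerate}
\end{theorem}

When $\dim\Sing(\Sigma)\leq n-5$, every divisor is a hypersurface section by Grothendieck's theorems \cite{G}. So (3) gives the exact answer in the first case where there is a question. On an arbitrary hypersurface we have:

\begin{theorem}\label{normalX}
Let $\Sigma\subset\Pn$, $n\geq4$, be an integral hypersurface of degree $s$, and let $X\subset\Sigma$ be a subcanonical divisor which is not a hypersurface section.
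\begin{enumerate}
\item If $X$ is normal, then $d(X)\leq s^2(s-1)^2$.
\item If $n\geq5$ and $X$ has at most isolated singularities, then
$$d(X)\leq s(s-2)(s-1)^{\frac1{n-4}}+1.$$
\end{enumerate}
\end{theorem}

Thus the degree is bounded, for every $n\geq4$, as soon as \emph{one} of $X$ and $\Sigma$ is normal. For smooth $X$ the exponent $4$ of \cite{EF} and the exponent $2+\frac2{n-4}$ of \cite{EFG} drop to $2+\frac1{n-4}$, and the bound tends to $(s-1)^2$ when $n$ grows. There is no bound for $n=3$, as skew lines on a quadric show.

\begin{corollary}\label{hilb}
Let $\Sigma\subset\Pn$, $n\geq4$, be a normal hypersurface. Apart from hypersurface sections, its subcanonical divisors lie in finitely many components of $\mathcal{H}ilb(\Sigma)$.
\end{corollary}

The statement one would like is $d(X)\leq(s-1)^2$, or at least $d(X)=O(s^2)$, with no assumption on the singularities. In the generality of this paper it is false.

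\begin{theorem}\label{examples}
In every characteristic $p>0$ there are subcanonical divisors $X\subset\Sigma\subset\Pq$, not complete intersections, of the following kinds. Here $q\geq3$ is any power of $p$.
\begin{enumerate}
\item $X$ is smooth, $\Sigma$ is normal, $s=q^2+1$ and $d(X)=q^2+(q-1)(q^4-1)\sim s^{5/2}$.
\item $X$ and $\Sigma$ are normal, $s=3q+1$ and $d(X)>s^3/9$.
\item $\Sigma$ is a fixed integral hypersurface of degree $p^2+1$, $X$ is integral and $d(X)$ is arbitrarily large.
\end{enumerate}
\end{theorem}

So $\epsilon(\Sigma)$ cannot be replaced by a constant in Theorem \ref{mainthm}, even for smooth $X$, and some normality assumption is necessary. We do not know whether a uniform quadratic bound holds in characteristic zero, or for $n\geq5$. Nor do we claim that the exponents in Theorem \ref{mainthm}(1) and Theorem \ref{normalX} are optimal.

As in \cite{EP}, \cite{EF}, we work with the jacobian system of $\Sigma$, and with a second subcanonical divisor $Z$ which $\Sigma$ attaches to $X$. Those papers compute on $X$. We separate $X$ from $Z$ by blowing up $\Sigma$ (Section 2), and then compute on $Z$ as well (Section 3). Section 1 proves Theorem \ref{normalX}(2), by applying a form of the positivity lemma of \cite{EFG} to a cone over $Z$. The examples are in Section 4. The bundles behind them are of the kind discovered by Mohan Kumar \cite{MK} and by Mohan Kumar, Peterson and Rao \cite{MPR}. We claim no novelty for the bundles themselves, but we construct them from scratch because we need their equations.

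\section{Reduction and the speciality theorem.}

\begin{notations}\label{not1}
In Sections 1--3, $n\geq4$, $\Sigma=\{F=0\}$ is integral of degree $s$, and $X\subset\Sigma$ is a subcanonical divisor of degree $d$ which is not a hypersurface section. In particular $s\geq2$. We write $H$ for the hyperplane class and for its pull-backs, and we set
$$t:=e+n+1-s.$$
By Serre's correspondence $X$ is the zero scheme of a section $\sigma$ of a rank two bundle $E$, with $c_1(E)=s+t$ and $c_2(E)=d$:
$$0\to\oc\to E\to\ic_X(s+t)\to0.$$
The form $F$ lifts to $\tau\in H^0(E(-t))$, so that $\sigma\wedge\tau=F$. Let $Z\subset\Sigma$ be the zero scheme of $\tau$.

If $Z$ contained a hypersurface, $F$ would divide $\tau$, and $\sigma\wedge(\tau/F)=1$ would force $X=\emptyset$. If $Z$ were empty, we would have $E=\oc(t)\oplus\oc(s)$ and $X$ would be a hypersurface section. Hence $Z$ is a subcanonical divisor of $\Sigma$, of degree
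$$z=c_2(E(-t))=d-st\geq1.$$
Replacing $(E,\sigma,\tau)$ by $(E(-t),\tau,\sigma)$ exchanges $X$ with $Z$ and $t$ with $-t$.
\end{notations}

\begin{remark}\label{jac}
Let $\jc$ be the ideal sheaf generated by the partials of $F$. Locally $F=\sigma_1\tau_2-\sigma_2\tau_1$, hence $\jc\subset\ic_X+\ic_Z$. In particular $X\cap Z\subset\Sing(\Sigma)$.
\end{remark}

\begin{remark}\label{nef}
At the smooth points of $X$, the bundle $E(-1)|_X=\nc_X(-1)$ is a quotient of $T_{\Pn}(-1)$, which is globally generated. So $E(-1)$ is nef on every integral curve of $X$ not contained in $\Sing(X)$.
\end{remark}

This section is mainly devoted to the following result.

\begin{theorem}[Speciality theorem]\label{thmSpec}
Assume that $n\geq5$ and that $X$ has at most isolated singularities. Set $t_0:=(s-2)(s-1)^{1/(n-4)}$. Then
$$e\leq t_0+s-n-1\qquad\text{and}\qquad d\leq st_0+1.$$
\end{theorem}

We begin with a variant of \cite[Lemma 1.1]{EFG}. For smooth $X$ its last assertion is \cite[Lemme 1]{EP}.

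\begin{lemma}\label{pos}
Assume that $X$ has at most isolated singularities. Let $\pi:V\to\Pn$ be a morphism from a projective variety of dimension $v$, and let $L$ be an invertible quotient of $\pi^*E(-1)$. Then $L^iH^{v-i}\geq0$ for $0\leq i\leq v-2$. In particular $z\leq(s-1)^2$.
\end{lemma}

\begin{proof}
Fix a rational number $\eta>0$. By \ref{nef}, the class $\oc_{\bP(E(-1))}(1)+\eta H$ is ample over $X$. Ampleness is open in families, so this class is ample over the translate $gX$ for $g\in GL_{n+1}$ general. Hence $L+\eta H$ is nef on $\pi^{-1}(gX)$.

For $g$ general, $\pi^{-1}(gX)$ is empty or of pure codimension two in $V$ (\cite{K}; this holds in any characteristic). It is the zero scheme of a section of a rank two bundle with $c_2=dH^2$, so it carries an effective cycle of class $dH^2$ (\cite{F}, 14.1). Thus $(L+\eta H)^iH^{v-i}\geq0$ for $i\leq v-2$, and we let $\eta$ tend to $0$.

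For the last assertion let $V$ be the blow-up of $\Pn$ along $Z$, with exceptional divisor $B$. Then $L=(s-1)H-B$ is a quotient of $\pi^*E(-1)$, and $L^2H^{n-2}=(s-1)^2-z$.
\end{proof}

\begin{notations}\label{cone}
Let $\gamma:Y\to\Pn$ be a morphism from a projective variety, and let $o\notin\Sigma\cup\gamma(Y)$. The lines joining $o$ to the points $\gamma(y)$ form a $\bP^1$-bundle $T_Y$ over $Y$, which maps to $\Pn$. It has two disjoint sections. The first one, $Y_0$, is contracted to $o$. The second one, $Y_1$, is mapped by $\gamma$ and belongs to $|H|$.
\end{notations}

On a cone over a component of $Z$ we can divide $\tau$ by the equation of the base. For a hyperplane through a plane of $Z$ this is already done in \cite{EFG4}.

\begin{proof}[Proof of Theorem \ref{thmSpec}]
The first inequality means $t\leq t_0$. Set $a:=s-2$, $N:=n-4$ and $z':=z+t-s+1$, and note that $st_0+1\geq(s-1)^2$. If $t<0$, then $d<z\leq(s-1)^2$ by Lemma \ref{pos}. If $z'\leq0$, then $t\leq a$ and $d\leq z+s(s-1-z)\leq(s-1)^2$. So we assume $t\geq0$ and $z'>0$.

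Let $Y$ be an irreducible component of $Z_{red}$. On $T_Y$ the section $\tau$ is non zero and vanishes along $Y_1$, so it gives a non zero section of $E(-t-1)$. Let $V$ be the blow-up of $T_Y$ along the zero scheme of this section, and let $\Delta\geq0$ be the exceptional divisor. Then $\dim V=n-1$, $H^{n-1}=d(Y)>0$, and on $V$ we have
$$0\to\oc(tH+\Delta)\to E(-1)\to\oc(L)\to0,\qquad L=aH-\Delta.$$
Since $c_2(E(-1))=d-s-t+1$, we get $L\Delta=tH\Delta+z'H^2$. Put
$$w_i:=\frac{L^iH^{n-1-i}}{d(Y)},\qquad\delta_i:=\frac{\Delta L^iH^{n-2-i}}{d(Y)}.$$
Then $w_0=1$, $\delta_0\geq0$ and
$$w_{i+1}=aw_i-\delta_i,\qquad\delta_{i+1}=t\delta_i+z'w_i.$$
By Lemma \ref{pos}, $w_i\geq0$ for $i\leq N+1$. It follows that $\delta_i\geq z't^{i-1}$ for $1\leq i\leq N$. From $w_2\geq0$ we get $z'\leq a^2$, so $a>0$. From $0\leq w_{N+1}=a^{N+1}-\sum_{i=0}^Na^{N-i}\delta_i$ we get
$$z'\,Q(t/a)\leq a^2,\qquad\text{where } Q(x):=1+x+\dots+x^{N-1}.$$
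Now $z'\geq t-a$, because $z\geq1$. Hence $(t/a)^N-1\leq a$, that is $t\leq t_0$.

Finally
$$d=z'+(s-1)(t+1)\leq\psi(t):=\frac{a^2}{Q(t/a)}+(a+1)(t+1).$$
Comparing coefficients we see that $Q'\leq Q^2$ on $[0,+\infty[$, so $\psi$ is increasing there. Therefore $d\leq\psi(t_0)=(t_0-a)+(a+1)(t_0+1)=st_0+1$.
\end{proof}

When nothing is assumed on $\Sing(X)$, the next lemma takes the place of \ref{nef}.

\begin{lemma}\label{Ed}
If $t\geq0$, then $E(d)$ is nef.
\end{lemma}

\begin{proof}
Let $\gamma:Y\to\Pn$ be a map from a smooth curve, with $\delta:=\deg\gamma^*H>0$. On the ruled surface $T_Y$, let $\Delta$ be the divisorial part of the zero scheme of $\sigma$. It does not meet $Y_0$, so it is numerically equivalent to $\alpha H$ for some $\alpha\geq0$. Since $F$ vanishes on $\Delta$ and not at $o$, we have $\alpha\leq s$.

The induced section of $E(-\Delta)$ has a finite zero scheme, of length
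$$(d-\alpha(s+t)+\alpha^2)\delta\leq d\delta.$$
So its restriction to $Y_1$ is non zero and has at most $d\delta$ zeros. Hence $\gamma^*E$ has a line subbundle of degree between $0$ and $(\alpha+d)\delta$. The quotient has degree at least $(s+t-\alpha-d)\delta\geq-d\delta$.
\end{proof}

\section{Separating $X$ from $Z$.}

\begin{notations}\label{not2}
Cutting with a general $\Pq$ changes neither $s,t,d,z$ nor the assumptions of Theorems \ref{mainthm} and \ref{normalX}(1). (Recall that a l.c.i.\ scheme is normal if and only if it is regular in codimension one.) So from now on $n=4$. We keep the name $\jc$ for the restriction of the original jacobian ideal. It is generated by forms of degree $s-1$, it is contained in $\ic_X+\ic_Z$, and its zero set on $\Sigma$ is $\Sing(\Sigma)$. If $\Sigma$ is normal, its multiplicity along a singular curve is at most the original $\epsilon(\Sigma)$.

In this section we assume $t\geq0$ and $\dim(X\cap Z)\leq1$. Let $\pi:\hat\Sigma\to\Sigma$ be the blow-up of the product of the ideals $\ic_X$, $\ic_Z$, $\ic_X+\ic_Z$ and $\jc$. On the integral threefold $\hat\Sigma$ these four ideals define effective Cartier divisors, respectively $A$, $B$, $D$ and $R$. We can write
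$$A=D+X^+,\qquad B=D+Z^+,\qquad R=D+R_1,$$
with $X^+$, $Z^+$, $R_1$ effective Cartier divisors. The classes $-A$, $-D$, $-R$ are non negative on the curves contracted by $\pi$. We set
$$L:=(s-1)H-B,\qquad M:=(s-1)H-D,\qquad G:=(s-1)H-R,$$
and $\lambda:=HDX^+$.
\end{notations}

For smooth $X$, the last formula below is essentially \cite[Lemma 2.2]{EF1}.

\begin{lemma}\label{basic}
With these notations:
\begin{enumerate}
\item $X^+\cap Z^+=\emptyset$ and $X^+\sim Z^++tH$. The classes $X^+$ and $G$ are base point free, and $\lambda\geq0$.
\item $L$ is a quotient of $\pi^*E(-1)$, and $MX^+=LX^+$.
\item $H^2D=0$, $H^2X^+=d$, $H^2Z^+=z$ and
$$M^2X^+=d\,[(s-1)^2-z]-(s+t-2)\lambda.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The ideals of $X^+$ and $Z^+$ add up to $\oc$, so these divisors are disjoint. The sections $\sigma$ and $\tau$ define line subbundles $\oc(A)$ and $\oc(tH+B)$ of $\pi^*E$. These coincide, because $\sigma\wedge\tau=0$ on $\Sigma$. Hence $X^+\sim Z^++tH$, and this system has no base point since $t\geq0$. The partials of $F$ generate $\oc(G)$. This proves (1).

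The quotient of $\pi^*E$ by the above subbundle is $\oc(sH-B)$, and $M=L+Z^+$. This proves (2).

Outside $X\cap Z$ both $X$ and $Z$ are Cartier divisors of $\Sigma$, which gives the three degrees in (3). From $(tH+B)(sH-B)=dH^2$ we get $B^2=(s-t)HB-zH^2$. Since $HBX^+=\lambda$,
$$L^2X^+=(s-1)^2d-2(s-1)\lambda+(s-t)\lambda-zd.\qedhere$$
\end{proof}

By (1), $Z^+$ has normal bundle $\oc(-t)$. The next two lemmas use this to bound $t$. In both proofs $S$ is the section of $\Sigma$ by a general $\Pt$.

\begin{lemma}\label{tgeneral}
We have $t\leq(s-2)z+\lambda$.
\end{lemma}

\begin{proof}
Let $\sum m_iY_i$ be the fundamental cycle of the curve $C:=Z\cap\Pt$, and set $\mathfrak a:=\prod\ic_{Y_i}^{m_i}$. The ideal sheaf of an integral curve of degree $\delta$ is $\delta$-regular (\cite{GLP}), so $\mathfrak a(z)$ is globally generated. Clearly $\ic_C^z\subset\mathfrak a$. Moreover $\mathfrak a\subset\ic_C$, since this holds at the generic points of $C$ and $C$ has no embedded point.

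Blow up $\mathfrak a$ on the strict transform of $S$ in $\hat\Sigma$, and let $\Phi$ be the corresponding divisor. On this surface $B\leq\Phi\leq zB$, and $zH-\Phi$ is nef. Since $zH-Z^+$ is the sum of $zH-\Phi$ and of an effective divisor,
$$0\leq(zH-\Phi)(zH-Z^+)=z^2s-z^2-(z+t)H\Phi+\Phi X^+.$$
Now $H\Phi\geq HB=z$ and, $X^+$ being nef, $\Phi X^+\leq zBX^+=z\lambda$. Dividing by $z$ we obtain $z+t\leq(s-1)z+\lambda$.
\end{proof}

\begin{lemma}\label{tnormal}
If $\Sigma$ is normal, then $t\cdot d(Z_{red})\leq(s-2)z$.
\end{lemma}

\begin{proof}
It is enough to show that $t\leq(s-2)m$, where $m$ is the multiplicity of an irreducible component $Y$ of $Z\cap\Pt$.

Let $P\to\Pt$ be the bundle of lines in $\oc\oplus\oc(t)$. Let $S^+\subset P$ be the zero scheme of the composition
$$\oc_P(-1)\to\oc\oplus\oc(t)\xrightarrow{(\sigma,\tau)}E.$$
The map $S^+\to S$ is an isomorphism outside the finite set $X\cap Z\cap\Pt$, over which its fibres are lines. So $S^+$ is an integral l.c.i.\ surface, and by adjunction $\omega_{S^+}\simeq\oc(s-4)$. The two disjoint sections of $P$ differ by $tH$, and they cut on $S^+$ copies of $X\cap\Pt$ and of $Z\cap\Pt$. So the latter is a Cartier divisor of $S^+$ with normal bundle $\oc(-t)$.

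Let $S'$ be the minimal resolution of the normalization of $S^+$. Then $K_{S'}=(s-4)H-\Delta$, with $\Delta$ lying over $\Sing(S^+)$. The image of $\Delta$ in the normalization is the conductor, and $-\Delta$ is non negative on the curves contracted by the resolution. By the negativity lemma $\Delta$ is effective.

Since $S$ is normal, the strict transform $Y'$ of $Y$ is not a component of $\Delta$. With $\delta:=d(Y)$, adjunction gives
$$Y'^2\geq-2-K_{S'}Y'\geq-2-(s-4)\delta\geq-(s-2)\delta.$$
The pull-back $Z'$ of $Z\cap\Pt$ contains $Y'$ with multiplicity $m$. Therefore $-t\delta=Z'Y'\geq mY'^2\geq-m(s-2)\delta$.
\end{proof}

\section{Proofs of \ref{mainthm}, of \ref{normalX} and of \ref{hilb}.}

The key step is to evaluate $G^2$ on $Z^+$. For $\Sigma$ normal and $\Gamma$ an integral curve in $\Sing(\Sigma)$, we denote by $e_\Gamma$ the multiplicity of the ideal $\jc\oc_{\Sigma,\Gamma}$.

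\begin{lemma}\label{key}
Assume that $\Sigma\subset\Pq$ is normal, that $t\geq0$, and that $E(-1)$ is nef on every curve of $X\cap Z$. Then
$$z\,[d-(s-1)^2]\leq t\sum_{\Gamma\subset Z}e_\Gamma\,d(\Gamma),$$
the sum being over the singular curves of $\Sigma$ contained in $Z$.
\end{lemma}

\begin{proof}
By \ref{jac} we are in the situation of \ref{not2}. Since $G=M-R_1$ is nef,
$$0\leq G^2Z^+=M^2Z^+-(M+G)R_1Z^+.\eqno(1)$$
We have $M^2H=s(s-1)^2+D^2H$ and $st=d-z$. So Lemma \ref{basic} gives
$$M^2Z^+=M^2X^+-tM^2H\leq z\,[(s-1)^2-d]-tD^2H.\eqno(2)$$

Each component $\Theta$ of $R_1$ is mapped by $\pi$ onto a point or a curve. Write the cycle of $R_1$ as $R'+R''$, where $R'$ collects the components with $\pi(\Theta)\subset Z$.

If $\Theta$ occurs in $R''$, then $\pi(\Theta)\cap Z$ is finite. So $\Theta Z^+$ is an effective $1$-cycle contracted by $\pi$, and $(M+G)\Theta Z^+\geq0$.

If $\Theta$ occurs in $R'$, then $\Theta X^+$ is represented by an effective $1$-cycle on $\Theta\cap X^+$. This is clear if $\Theta\not\subset X^+$, and otherwise it holds because $X^+$ is base point free. This cycle is mapped into $X\cap Z$, where $E(-1)$ is nef. Hence $M\Theta X^+=L\Theta X^+\geq0$, and also $G\Theta X^+\geq0$.

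Using $Z^+\sim X^+-tH$ and $H^2R'=0$, we conclude that
$$-(M+G)R_1Z^+\leq t(M+G)R'H=-t(R+D)R'H.$$
We compute the last number on the preimage of a general hyperplane section of $\Sigma$. There $R$ and $D$ lie over finitely many points, $D$ lies over $Z$, and $R'$ is the part of $R-D$ lying over $Z$. The points coming from a curve $\Gamma$ contribute $e_\Gamma d(\Gamma)$ to $-R^2$ (\cite{F}, 4.3). Thus
$$-(M+G)R_1Z^+\leq t\Big(D^2H+\sum_{\Gamma\subset Z}e_\Gamma\,d(\Gamma)\Big).\eqno(3)$$
The lemma follows from (1), (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We take $n=4$. In cases (2) and (3), $E(-1)$ is nef on the curves of $X\cap Z$, by \ref{jac} and \ref{nef}. If $t<0$, then $d<z$ and we exchange $X$ and $Z$. This replaces $E$ by the more positive bundle $E(-t)$, so it preserves the nefness just observed. Hence we may assume $t\geq0$.

(1) Since $M=G+R_1$, with $G$ and $X^+$ nef, we have
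$$M^2X^+=G^2X^++GR_1X^++MR_1X^+\geq LR_1X^+.$$
By Lemma \ref{Ed} the class $L+(d+1)H$ is nef. Therefore
$$M^2X^+\geq-(d+1)HR_1X^+\geq-(d+1)HRX^+.$$
As $\Sigma$ is normal, $HR$ and $HR_1$ are represented by effective $1$-cycles contracted by $\pi$. So $HR\cdot A\leq0$ and $HR_1\cdot R\leq0$. Hence
$$HRX^+=HR(A-D)\leq-HRD\leq-HR^2=s(s-1)^2-G^2H\leq s(s-1)^2.$$
Together with Lemma \ref{basic}(3) this gives
$$d\,[z-(s-1)^2]\leq(d+1)\,s(s-1)^2.$$
If $d\leq s(s-1)^2$ there is nothing to prove. Otherwise, $z$ being an integer, we get $z\leq(s+1)(s-1)^2$. By Lemma \ref{tnormal}, $t\leq(s-2)z$. So
$$d=z+st\leq(s-1)^2z\leq(s+1)(s-1)^4.$$

(2) A general partial of $F$ vanishes on no component of $Z$. By B\'ezout, $\sum_{\Gamma\subset Z}d(\Gamma)\leq(s-1)\,d(Z_{red})$. Lemmas \ref{key} and \ref{tnormal} now yield
$$z\,[d-(s-1)^2]\leq\epsilon(\Sigma)(s-1)\,t\,d(Z_{red})\leq\epsilon(\Sigma)(s-1)(s-2)\,z,$$
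and we divide by $z$.

(3) The bound is the case $\epsilon(\Sigma)=0$ of (2). For sharpness take general forms $P_0,P_1$ of degree $s-1$ on $\Pn$, and set $F=x_0P_0+x_1P_1$ and $X=\{P_0=P_1=0\}$. Then $\Sing(\Sigma)=\{x_0=x_1=P_0=P_1=0\}$ has dimension $n-4$. Moreover $d(X)=(s-1)^2$ is not a multiple of $s$, so $X$ is not a hypersurface section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normalX}]
Part (2) is contained in Theorem \ref{thmSpec}. For (1) we take $n=4$, so that $X$ is an integral surface with isolated singularities. By Lemma \ref{pos}, $z\leq(s-1)^2$. If $t\leq(s-1)^2$, then $d\leq(s+1)(s-1)^2$ and we are done.

Assume $t>(s-1)^2$. Then $d>z$, so $X\not\subset Z$ and \ref{not2} applies. By \ref{nef}, $L$ is nef on $X^+$, hence $M^2X^+=L^2X^+\geq0$. Since $d=z+st\leq s(s+t-2)+1$, Lemma \ref{basic}(3) gives
$$\lambda\leq\Big(s+\frac1{s+t-2}\Big)[(s-1)^2-z]<s\,[(s-1)^2-z]+1.$$
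As $\lambda$ is an integer, Lemma \ref{tgeneral} yields $t\leq s(s-1)^2-2z$. Hence $d=z+st\leq s^2(s-1)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilb}]
The proof of Theorem \ref{mainthm}(1) bounds both $d$ and $z$, hence also $|t|=|d-z|/s$. This leaves finitely many possibilities for the Chern classes of $E$, and these determine the Hilbert polynomial of $X$.
\end{proof}

\section{Proof of \ref{examples}.}

\begin{notations}\label{not3}
Let the characteristic be $p>0$, let $q>1$ be a power of $p$, and let $l\geq1$. Take coordinates $x,y,x_2,x_3,x_4$ on $\Pq$, and let $\Pi$ be the plane $x=y=0$. Set
$$u=x_2^{l+1},\qquad v=x_3^{l+1},\qquad w=x_4^{(q+1)l+2},$$
$$h=ux+vy,\qquad f=wx^q+v^qh,\qquad g=wy^q-u^qh.$$
The forms $f$ and $g$ have degree $(q+1)l+q+2$. Let $Z$ be the scheme, supported on $\Pi$, defined by
$$\ic_Z=(f,\ g,\ h^q,\ x^{q^2},\ y^{q^2}).$$
Finally put $k:=(q^2-1)l-2$, which is positive.
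\end{notations}

\begin{lemma}\label{Z}
The scheme $Z$ is l.c.i.\ of degree $q^2$, and $\det\nc_Z\simeq\oc_Z(-k)$.
\end{lemma}

\begin{proof}
We have the identities
$$u^qf+v^qg=wh^q,\qquad u^{q^2}x^{q^2}+v^{q^2}y^{q^2}=h^{q^2},$$
$$f^q=w^qx^{q^2}+v^{q^2}h^q,\qquad g^q=w^qy^{q^2}-u^{q^2}h^q.$$
They show that $\ic_Z$ is generated by $f,g$ where $w\neq0$, by $y^{q^2},g$ where $u\neq0$, and by $x^{q^2},f$ where $v\neq0$. These three open sets cover $\Pi$, so $Z$ is l.c.i. At the generic point of $\Pi$ the elements $y,g$ are regular parameters, so $d(Z)=q^2$.

The same identities give, in $\wedge^2(\ic_Z/\ic_Z^2)$ and at the generic point of $Z$,
$$\frac{f\wedge g}{w^{q+1}}=\frac{y^{q^2}\wedge g}{u^{q^2+q}}=\frac{x^{q^2}\wedge f}{v^{q^2+q}}.$$
Each term has degree $-k$ and is a generator on the corresponding open set. Since $Z$ has no embedded component, they glue to a trivialization of $\wedge^2(\ic_Z/\ic_Z^2)(-k)$.
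\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Given $s>0$, set $t:=s+k$. Lemma \ref{Z} and Serre's correspondence give a rank two bundle $E$ and an exact sequence
$$0\to\oc(t)\xrightarrow{\ \tau\ }E\to\ic_Z(s)\to0.$$
The bundle $E$ does not split, because $\det\nc_Z$ is negative. Let $F\in H^0(\ic_Z(s))$ be irreducible, and let $\sigma\in H^0(E)$ be a lift of $F$. As in \ref{not1}, the zero scheme $X$ of $\sigma$ is a subcanonical divisor of $\Sigma=\{F=0\}$. It is not a complete intersection, and
$$d(X)=q^2+s(s+k).$$

We will use Bertini's theorem in the following form, valid in any characteristic by a count of dimensions. If a space of sections of a vector bundle on a smooth variety generates the $1$-jets at every point, then its general member has a smooth zero scheme.

The lifts of $F$ are the sections $\sigma_0+P\tau$ with $\deg P=t$, and we always take $P$ general. On $\Sigma\setminus\Pi$ the ratio $\sigma_0/\tau$ is a section of $\oc(t)$. So $X\setminus\Pi$ is a general member of a very ample linear system on $\Sigma\setminus\Pi$. On the other hand $X\cap\Pi$ is the zero locus of the class of $F$ in $(\ic_Z/\ic_Z^2)(s)|_\Pi$. Observe finally that $\partial f/\partial y=v^{q+1}$ and $\partial g/\partial x=-u^{q+1}$.

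(1) Take $l=q-2$ and $s=q^2+1$. The five generators of $\ic_Z$ have degree $q^2$, so $E(-1)$ is globally generated. Hence a general section of $E$ has a smooth zero scheme $X$. The corresponding $F$ is general in $H^0(\ic_Z(s))$. So $\Sigma$ is smooth outside $\Pi$ and, by the observation above, at the general point of $\Pi$. Thus $\Sigma$ is normal, hence integral. Here $s+k=(q^2-1)(q-1)$, which gives the stated degree.

(2) Take $l=1$ and $s=3q+1$. Let $F$ be a general form of degree $s$ in the ideal $(f,g,h^q)$, whose generators have degree less than $s$. Then $\Sigma$ is smooth outside the base locus $\Pi\cup\{h=w=0\}$. It is also smooth at the general point of each component of this surface, since $u$ and $v$ do not both vanish there. So $\Sigma$ is normal, and it follows that $X\setminus\Pi$ has finitely many singular points.

The classes of $f$ and $g$ generate $(\ic_Z/\ic_Z^2)|_\Pi$ outside the line $x_4=0$, and the class of $g$ is non zero at the general point of this line. So $X\cap\Pi$ is finite, and $X$ is normal. Here $s+k=q^2+3q-2>s^2/9$, hence $d(X)>s^3/9$.

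(3) Take $q=p$ and $F=x_2x^{q^2}+x_3y^{q^2}$. The hypersurface $\Sigma$ is integral, it is smooth outside $\Pi$, and it contains $Z$ for every $l$. At the generic point of $\Pi$ we have
$$F\equiv\big(x_3-x_2(v/u)^{q^2}\big)\,y^{q^2}\pmod{\ic_Z^2},$$
so $\Pi\not\subset X$. By Bertini's theorems $X\setminus\Pi$ is smooth and irreducible. Being Cohen--Macaulay, $X$ is integral. Its degree tends to infinity with $l$.
\end{proof}

\end{document}
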